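# The Pressure of Hierarchical Quantum Spin Glasses up to Order One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manai and Warzel computed the limiting pressure of the Generalised Random Energy Model (GREM) in a transversal and a longitudinal magnetic field. For bounded fields whose transversal part stays away from zero, we reduce the error in their formula for $\ln Z_N$ from $o(N)$ to $O(1)$. The result holds for every distribution function and every positive temperature, including on the phase boundaries. For finitely many levels we identify the quantum correction up to $o(1)$. In the mixed phase of a smooth continuous hierarchy the correction diverges like $\ln N$, and we compute its coefficient.

## 1 Introduction

Derrida's GREM [6] is one of the few spin glasses which remain solvable in a transversal field. Goldschmidt's formula [8] for the one-level case, the Quantum REM, was proved in [10] and extended to general hierarchies in [11]. Manai and Warzel [12] then added a longitudinal field, building on the classical results [1, 2]. Their formula says that the spins split at a *cut*: those before it are classical, and those after it form a free paramagnet.

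Beyond the leading order much less is known. For the classical GREM, limit laws of the partition function were found in [2, 3]. The closest quantum result is [13, Thm. 1.10]. It gives the order-one correction for the Quantum REM in a constant transversal field, without longitudinal field and away from the magnetic transition. The answer agrees with second-order perturbation theory, as proposed for the ground state in [9].

This paper shows that second-order perturbation theory on both sides of the cut is exact up to order one for every hierarchy. For a continuous hierarchy there is no large energy gap at the cut, and all length scales between $1$ and $N$ contribute.

### 1.1 The Quantum GREM and its leading order

On $\ell^2(\{-1,1\}^N)$ consider
$$H_N=U-\sum_{j=1}^N\big(h_j\sigma^z_j+b_j\sigma^x_j\big),\qquad Z_N=\operatorname{Tr}e^{-\beta H_N},\qquad\beta>0 .$$
Let $A:[0,1]\to[0,1]$ be non-decreasing and right-continuous with $A(0)=0$ and $A(1)=1$. We call $u\in\{-1,1\}^k$ a *word* of length $|u|=k$, $0\le k\le N$, and write $u|_j$ for its prefix of length $j$. With independent standard Gaussian variables $X_w$, set
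$$U(u)=\sum_{j\le|u|}\sqrt{N\big(A(\tfrac jN)-A(\tfrac{j-1}N)\big)}\,X_{u|_j},\qquad h(u)=\sum_{j\le |u|}h_ju_j .$$
On words of length $N$ this is the GREM with distribution function $A$. The partition function of the cut $k$ is
$$Z_{N,k}=P_k\sum_{|u|=k}e^{-\beta U(u)+\beta h(u)},\qquad P_k=\prod_{j>k}2\cosh\beta r_j,\qquad r_j=\sqrt{h_j^2+b_j^2}.$$

Suppose the fields are independent copies of independent integrable variables $\mathfrak h,\mathfrak b$, and put $\mathfrak r=\sqrt{\mathfrak h^2+\mathfrak b^2}$. Theorem 1.1 of [12] states that almost surely
$$\lim_{N\to\infty}\frac1N\ln Z_N=\max_{0\le z\le1}\Big[\int_0^z\varphi(x)\,dx+(1-z)\,\mathbb E\ln2\cosh\beta\mathfrak r\Big],\tag{1.1}$$
where
$$\varphi(x)=\tfrac12\beta^2m(x)\bar a(x)+\frac{\mathbb E\ln2\cosh(m(x)\beta\mathfrak h)}{m(x)},\qquad m(x)=\min\{1,\beta_c(x)/\beta\}.$$
Here $\bar a$ is the right derivative of the concave hull of $A$, and $\beta_c=\beta_c(x)\in(0,\infty]$ solves
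$$\tfrac12\bar a(x)\beta_c^2=\mathbb E\big[\ln2\cosh\beta_c\mathfrak h-\beta_c\mathfrak h\tanh\beta_c\mathfrak h\big].\tag{1.2}$$

### 1.2 The pressure up to order one

We treat the fields as deterministic. Random fields are covered by conditioning.

**Assumption 1.1.** There is $M<\infty$ such that $|h_j|\le M$ and $M^{-1}\le|b_j|\le M$ for all $j$.

For $i\le k$ put
$$s(i,k)=\beta^2N\big(A(\tfrac kN)-A(\tfrac iN)\big),\qquad s_j=s(j-1,j),\qquad \ell(i,k)=k-i+s(i,k),$$
and $\ell_i(u)=\ell(i-1,|u|)$. Fix a large constant $K$. A cut $k$ is *admissible* if $s(k,j)\le K(j-k)$ for all $k<j\le N$. A word is admissible if its length is. If $A$ is Lipschitz and $K$ is large, all cuts are admissible.

There are two corrections. The first describes virtual flips of the classical spins:
$$D^-(u)=\sum_{i\le|u|}\beta^2b_i^2\,f_{\theta_i(u)}\big(\Delta_i(u)\big),\qquad\Delta_i(u)=\beta\big(U(u|_{i-1})-U(u)\big).$$
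Here $\theta_i(u)=K^2+\ell_i(u)/K$, and $f_\theta$ is a convex regularisation of the inverse gap:
$$f_\theta(x)=\begin{cases}1/x,&x\ge\theta,\\ 2/\theta-x/\theta^2,&x<\theta.\end{cases}$$
The second describes the response of the paramagnet to the remaining disorder:
$$D_k^+=\sum_{j>k}\frac{s_j}{\lambda_{k+1}+\dots+\lambda_j},\qquad\lambda_j=\frac{\beta b_j^2\tanh\beta r_j}{r_j}.$$
They define a purely classical partition function
$$Z_N^*=\sum_{u\text{ admissible}}W(u),\qquad W(u)=P_{|u|}\exp\big(-\beta U(u)+\beta h(u)+D^-(u)+D^+_{|u|}\big).$$

**Theorem 1.2.** Let $A$, $\beta$ and $M$ be arbitrary. For every sufficiently large $K$ there is $C<\infty$ such that, for all $N$ and all fields satisfying Assumption 1.1,
$$\mathbb E\,\big|\ln Z_N-\ln Z_N^*\big|\le C .$$

Dropping the corrections gives a rate for the decoupling behind (1.1).

**Corollary 1.3.** In the same situation, for $N\ge2$,
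$$\mathbb E\,\Big|\ln Z_N-\max_{k\text{ admissible}}\ln Z_{N,k}\Big|\le C\ln N .$$

Both statements are proved in Section 2. Assumption 1.1 covers constant fields and requires no independence, but it is stronger than the integrability assumed in [12]. We do not treat unbounded fields, zero temperature, or the hierarchical longitudinal field of [12].

### 1.3 Finitely many levels

In the next two theorems the fields are independent copies of $\mathfrak h,\mathfrak b$ and satisfy Assumption 1.1. We put $\lambda=\beta\,\mathbb E[\mathfrak b^2\tanh(\beta\mathfrak r)/\mathfrak r]$.

Let $A$ be a step function with jumps $a_1,\dots,a_J>0$ at $0<x_1<\dots<x_J\le1$. Set $x_0=0$ and $k_l=\lceil x_lN\rceil$. For $i\le l$ let $\beta_{i,l}=\min\{\beta,\beta_c\}$, where $\beta_c$ solves (1.2) for the slope on $(x_{i-1},x_i)$ of the concave hull of $A|_{[0,x_l]}$.

**Theorem 1.4.** For almost every realisation of the fields,
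$$\frac{Z_N}{\sum_{l=0}^Je^{d_l}Z_{N,k_l}}\longrightarrow1\quad\text{in probability},$$
where
$$d_l=\sum_{j=1}^l\frac{\beta\,\mathbb E[\mathfrak b^2]\,(x_j-x_{j-1})}{\sum_{i=j}^l\beta_{i,l}\,a_i}+\sum_{j=l+1}^J\frac{\beta^2a_j}{\lambda\,(x_j-x_l)} .$$

For the REM with $\mathfrak h=0$ and $\mathfrak b=\Gamma$ one finds $d_0=\beta/(\Gamma\tanh\beta\Gamma)$ and $d_1=\beta\Gamma^2/\min\{\beta,\beta_c\}$. These are the constants of [13], where the convergence is almost sure.

If a single cut $k_l$ dominates exponentially, then $Z_N/Z_{N,k_l}\to e^{d_l}$. Classical limit laws, such as the Poisson cascades of [2, 3], therefore carry over to the quantum model. On a magnetic transition line, the theorem gives the quantum prefactors of the coexisting phases.

### 1.4 A logarithmic correction for continuous hierarchies

**Theorem 1.5.** Let $A$ be concave and continuously differentiable. Suppose that the maximum in (1.1) is attained at a unique point $z$, and that $0<z<1$. Then, for almost every realisation of the fields,
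$$\frac1{\ln N}\Big(\ln Z_N-\ln\sum_{k=0}^NZ_{N,k}\Big)\longrightarrow d(z):=\frac{\mathbb E[\mathfrak b^2]}{m(z)A'(z)}+\frac{\beta^2A'(z)}{\lambda}\quad\text{in probability}.$$

Here $A'(z)>0$, because $\varphi(z)=\mathbb E\ln2\cosh\beta\mathfrak r$. Since $d(z)>0$, the order $\ln N$ in Corollary 1.3 is optimal. Theorems 1.4 and 1.5 are proved in Section 3.

## 2 Proof of Theorem 1.2

The proof has three parts.

1. We write the expected ratio of the two partition functions as a deterministic path integral of a convex functional.
2. We bound this integral. Paths whose passage from classical to paramagnetic behaviour has width $n$ are suppressed exponentially in $n$.
3. We obtain the lower bound from Jensen's inequality.

### 2.1 Notation and two estimates on paths

We absorb $\beta$ into $h_j,b_j,r_j$ and enlarge $M$. Conjugating with $\sigma^z_j$, we may assume $b_j>0$. Fix $\gamma=\gamma(M)>0$ with $\cosh h_j/\cosh r_j\le e^{-2\gamma}$. Constants $c,C$ may depend on $A,\beta,M,K$. The constants $c_1,c_2,c_3,C_M$ do not depend on $K$. It suffices to consider large $N$.

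Let $k^*$ be the smallest admissible cut $\ge k$. It is the first maximiser of $s(0,j)-Kj$ over $j\ge k$, so
$$k^*-k\le s(k,k^*)/K.\tag{2.1}$$
For admissible $k$ and non-increasing $g\ge0$, summation by parts gives
$$\sum_{j>k}s_j\,g(j-k)\le K\sum_{l=1}^{N-k}g(l).\tag{2.2}$$

Write $-\beta U(u)=Y(u)=\sum_{j\le|u|}Y_{u|_j}$ with independent $Y_w\sim\mathcal N(0,s_{|w|})$. For functions on non-empty words set
$$Y\cdot L=\sum_wY_wL(w),\qquad (sL)(w)=s_{|w|}L(w),\qquad\langle L,L'\rangle=L\cdot sL',\qquad\|L\|^2=\langle L,L\rangle .$$
Let $\mathbf 1_u$ be the indicator of the non-empty prefixes of $u$, and $\mathcal F$ the convex hull of all $\mathbf 1_u$. Elements of $\mathcal F$ are non-negative, decrease along branches, and have mass at most one on each level. With $w\wedge w'$ the longest common prefix, define the tree metric
$$\operatorname{dist}(w,w')=\ell(|w\wedge w'|,|w|)+\ell(|w\wedge w'|,|w'|).$$

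Expanding in the transversal field gives the usual path integral (cf. [5])
$$Z_N=\int e^{Y\cdot L_\omega}\,\mu(d\omega),\qquad\mu=\bigotimes_j\mu_j .$$
Here $\mu_j$ is the measure on $\pm1$-valued paths on the circle of length one with density $b_j^{\#\text{jumps}}e^{h_j\int\omega_j}$ in the jump times. Its mass is $2\cosh r_j$. The function $L(w)=L_\omega(w)$ is the time during which $\omega(t)$ begins with $w$.

Given a word $\rho$, let $\mathcal E_j$ be the set of times at which $\omega(t)|_j\ne\rho|_j$. Put $e_j=|\mathcal E_j|$, $\chi_j=e_j-e_{j-1}$, $\mathcal E=\mathcal E_{|\rho|}$ and $e=|\mathcal E|$. The next two lemmas are proved in the appendix.

**Lemma 2.1.** For each $c>0$ there are $\varepsilon_0>0$ and $C$, depending only on $c$ and $M$, with the following property. If $n\ge C$, $q_i=n+\ell_i(\rho)$ and $g_i\ge cq_i$, then
$$\int\mathbb 1_{e\le\varepsilon_0}\exp\Big(-\sum_ig_i\chi_i+2\sum_is_ie_i^2+4ne^2\Big)\prod_i\mu_i(d\omega_i)\le\exp\Big(h(\rho)+\sum_i\frac{b_i^2}{g_i}+\frac{C\ln n}n\Big).$$
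All sums and the product run over $i\le|\rho|$.

Now let $k$ be admissible and fix the paths of the first $k$ spins. Let $\mathbf P,\mathbf E$ refer to the normalised measure of the remaining spins. Let $L^>$ be the restriction of $L$ to words longer than $k$, and set
$$S=\tfrac12\|L^>\|^2,\qquad\tau_k=\sum_{j>k}\frac{s_j}{(j-k)^2}\le2K .$$

**Lemma 2.2.**

(a) We have $\mathbf E|S-\mathbf ES|\le C$ and $\mathbf ES\le D_k^++C\tau_k$. If each spin $i\le k$ differs from a constant only on one arc $I_i$, then $\mathbf ES\ge D^+_k-C\tau_k-C\sum_i|I_i|^{1/2}$.

(b) For each $\eta>0$ there is $\varepsilon=\varepsilon(\eta,K,M)>0$ with the following property. Let $k\le k'\le N$. Let $\mathcal A$ be an event determined by the first $k'$ spins, on which $L\le\varepsilon$ for all words of length $k'$ (this is not required if $k'=N$). Put $B=\max_{j\ge k'}[s(k,j)-K(j-k')]\le K(k'-k)$. Then, for $p\in\{1,4\}$,
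$$\mathbf E[e^{pS};\mathcal A]\le e^{p\mathbf ES+pB+\eta},\qquad\mathbf E\mathbf E'\big[e^{p\langle L^>,L'^>\rangle};\mathcal A\big]\le e^{pB+\eta},$$
where $L'$ is built from an independent copy of the spins after $k$.

### 2.2 A convex functional

We first deal with a possibly infinite slope of $A$ at the origin.

*Case I: $\sup_xA(x)/x<\infty$.* For large $K$ the cut $0$ is admissible. We put $\hat Z=Z_N^*$.

*Case II: $\sup_xA(x)/x=\infty$.* Since $A(0+)=0$, the ratio $(A(x)-A(x/2))/x$ is unbounded too. Let $k=\lceil xN\rceil^*$. By (2.1), $k\le2xN$ for large $K$ and $N$. Extend each word of length $\lfloor xN/2\rfloor$ to length $k$ in a fixed way, and keep the extension with the largest increment of $Y$. This gives
$$\mathbb E\ln Z_{N,k}\ge\ln P_0-C_MxN+\tfrac12\beta N\sqrt{x\,(A(x)-A(x/2))}.$$
For a suitable $x=\gamma_0$, independent of $K$, the right side exceeds $\ln P_0+3\gamma_0N$. We put $\hat Z=Z_N^*+e^{2\gamma_0N}P_0$. Since $Z^*_N\ge Z_{N,k}$, Gaussian concentration yields
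$$\mathbb E\ln(\hat Z/Z^*_N)\le C.\tag{2.3}$$

The function $Y\mapsto\ln W(u)$ is convex, and its gradient is Lipschitz. That gradient equals $\mathbf 1_u-\sum_ip_i(\mathbf 1_u-\mathbf 1_{u|_{i-1}})$ with $0\le p_i\le M^2\theta_i^{-2}$. As $\sum_ip_i\le M^2/K\le1$, it lies in $\mathcal F$. Hence $\ln Z^*_N$ and $\ln\hat Z$ are convex, with Lipschitz gradients in $\mathcal F$. Define
$$\psi(L)=\ln\mathbb E\big[e^{Y\cdot L}/\hat Z\big]=\tfrac12\|L\|^2+\ln\mathbb E\big[1/\hat Z(Y+sL)\big],$$
so that $\mathbb E[Z_N/\hat Z]=\int e^{\psi(L_\omega)}\mu(d\omega)$.

The first expression shows that $\psi$ is convex. The last term in the second is concave, because marginals of log-concave functions are log-concave [14]. Thus
$$0\le\xi\cdot\nabla^2\psi\,\xi\le\|\xi\|^2,\qquad\nabla\psi(L)=s(L-\Xi_L)\quad\text{with }\Xi_L\in\mathcal F.\tag{2.4}$$
In particular $\psi-\frac12\|\cdot\|^2$ is non-increasing in each coordinate.

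For a word $w$ put
$$m_j(w)=1-\Xi_{\mathbf 1_w}(w|_j),\qquad\bar\Delta_i(w)=\sum_{j=i}^{|w|}s_jm_j(w).$$
The numbers $m_j(w)\in[0,1]$ are non-decreasing in $j$. Moreover, $\bar\Delta_i(w)$ is the mean of $\Delta_i(w)$ under the law with density proportional to $e^{Y(w)}/\hat Z$. If $\rho$ is a common prefix of $w,w'$ and $\operatorname{dist}(w,w')\le n$, then (2.4) gives
$$\Big|\sum_{j=i}^{|\rho|}s_j\big(m_j(w)-m_j(w')\big)\Big|\le\sqrt{n\,\ell_i(\rho)}.\tag{2.5}$$

Set
$$\pi(w)=e^{\psi(\mathbf 1_w)+h(w)}P_{|w|},\qquad\bar D(w)=D^+_{|w|}+\sum_{i\le|w|}\frac{b_i^2}{\max\{\bar\Delta_i(w),\theta_i(w)\}} .$$
Jensen's inequality gives $\pi(w)e^{\bar D(w)}\le\mathbb E[W(w)/\hat Z]$. Therefore
$$\sum_{w\text{ admissible}}\pi(w)e^{\bar D(w)}\le1,\qquad\text{and in Case II}\quad\pi(\emptyset)\le e^{-2\gamma_0N}.\tag{2.6}$$

For admissible $w,w'$ with $\operatorname{dist}(w,w')\le n$ and $n\ge2$, we have
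$$|D^+_{|w|}-D^+_{|w'|}|+|\bar D(w)-\bar D(w')|\le C\ln n.\tag{2.7}$$
Indeed, by (2.2) the indices within $2n$ of $|w|$ contribute $O(\ln n)$ to each sum. The later terms differ by at most $Cns_j/(j-|w|)^2$. By (2.5), the earlier ones differ by at most $C\sqrt n\,\ell_i(w)^{-3/2}$. Both series are bounded. Likewise, $0\le\bar D\le C\ln N$ on admissible words.

The next lemma says that words with small gaps carry little weight.

**Lemma 2.3.** There is $c_1\in(0,1]$, independent of $K$, such that $R(w)=\max_{1\le i\le|w|+1}[c_1\ell_i(w)-\bar\Delta_i(w)]\ge0$ satisfies
$$\sum_{w\text{ admissible}}\pi(w)e^{\bar D(w)+2R(w)}\le C .$$

*Proof.* Let $k=|w|$. Let $R'(w)\ge0$ be the largest of the numbers $\gamma(k-i)-\bar\Delta_{i+1}(w)$ with $i\le k$ admissible and, in Case II, of $\gamma_0N-\bar\Delta_1(w)$.

By convexity, $\psi(\mathbf 1_w)\le\psi(\mathbf 1_{w|_i})+\bar\Delta_{i+1}(w)$. Hence for every word $y$ of length $i$,
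$$\sum_{|w|=k,\ w|_i=y}\pi(w)e^{-\bar\Delta_{i+1}(w)}\le\pi(y)e^{-2\gamma(k-i)}.\tag{2.8}$$
For admissible $i$ we have $\operatorname{dist}(y,w)\le(K+1)(k-i)$. So (2.6)–(2.8) give $\sum_w\pi(w)e^{\bar D(w)+R'(w)}\le C$.

In both cases $\bar\Delta_1+R'\ge c's(0,k)$, with $c'>0$ independent of $K$. Since $m_j$ is non-decreasing, it follows that $\bar\Delta_{i+1}+R'\ge c's(i,k)$ for every $i$. Also $\bar\Delta_{i+1}+R'\ge\bar\Delta_{i^*+1}+R'\ge\gamma(k-i^*)$. By (2.1), $\ell(i,k)\le k-i^*+2s(i,k)$. Thus $\bar\Delta_{i+1}+R'\ge2c_1\ell(i,k)$ for a suitable $c_1$, and so $2R\le R'$. ∎

### 2.3 The upper bound

**Proposition 2.4.** $\mathbb E[Z_N/\hat Z]\le C$.

*Proof.* Put $c_2=c_1^2/12$ and $c_3=c_1c_2/8$. After $K$ we fix any $\varepsilon<1/4$ small enough for Lemma 2.1 (with $c=c_3$) and Lemma 2.2 (with $\eta=1$). We then set $\delta=c_2\varepsilon^2/16$ and choose a large integer $n_0$.

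**Step 1: The window of a path.** Given $\omega$, define:

- $v$, the longest word with $L>1/2$, and $\bar v$, the longest word with $L\ge1-\varepsilon$ (here $L(\emptyset)=1$);
- $k$, the smallest admissible cut such that all longer words have $L\le\varepsilon$;
- $n$, the smallest integer $\ge n_0$ with $\ell(|\bar v|,k)\le n$;
- $\rho$, the shortest prefix of $v$ with $\operatorname{dist}(\rho,v)\le n$, and $i_0=|\rho|$.

Then $\rho$ is a prefix of $\bar v$. With $q_i=n+\ell_i(\rho)$ we have
$$e\le\varepsilon,\qquad\ell(i_0,k)\le2n,\qquad\ell_i(v)\ge q_i/2\quad(i\le i_0).\tag{2.9}$$
Let $\mathcal W$ be the set of admissible extensions of $\rho$ of length at most $k$. Put
$$\mathfrak m=\sum_{w\in\mathcal W}\pi(w)e^{R(w)},\qquad\psi_0=\ln\mathfrak m-h(\rho)-\ln P_{i_0}.$$

Call a word *heavy* if $L\ge\delta$. Let $\tilde\omega(t)$ be $\omega(t)$ with its first $i_0$ spins replaced by $\rho$. Let $\kappa_t\in[i_0,k]$ be the length of the longest heavy prefix of $\tilde\omega(t)|_k$. Let $w_t\in\mathcal W$ be the prefix of $\tilde\omega(t)$ of length $\kappa_t^*$.

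**Step 2: A pathwise bound.** Define
$$g_i=\max\big\{c_3q_i,\ \bar\Delta_i(\rho)-2\sqrt{nq_i}\big\},\qquad\Psi=e\,\psi_0+\int_{t\notin\mathcal E}\big[\psi(\mathbf 1_{w_t})+R(w_t)-M(\kappa^*_t-\kappa_t)\big]dt .$$
We claim that
$$\psi(L)\le\Psi+S-\sum_{i\le i_0}g_i\chi_i+2\sum_{i\le i_0}s_ie_i^2+4ne^2+\delta n-4\delta n\,\mathbb 1_{n>n_0}.\tag{2.10}$$

For $w\in\mathcal W$ let $w^\circ$ be its prefix of length $i_0^*$. Consider the probability measure $\alpha$ on $\mathcal W$ and the functions $\zeta_w$ given by
$$\alpha=\int_{t\notin\mathcal E}\Big(\delta_{w_t}+\frac e{1-e}\,\delta_{w^\circ_t}\Big)dt,\qquad\zeta_w=\sum_{i\le i_0}\chi_i\big(\mathbf 1_{w^\circ}-\mathbf 1_{\rho|_{i-1}}\big).$$
Then
$$L^\flat:=\int(\mathbf 1_w-\zeta_w)\,\alpha(dw)=\int_{t\notin\mathcal E}\mathbf 1_{w_t}\,dt+\sum_{i\le i_0}\chi_i\mathbf 1_{\rho|_{i-1}}\le L .$$
The functions $L$ and $L^\flat$ differ only on words longer than $k$, on extensions of $\rho$ which are not heavy, and on words which branch off $\rho$. Since $\psi-\frac12\|\cdot\|^2$ is non-increasing,
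$$\psi(L)\le\psi(L^\flat)+S+\delta n+\tfrac12\sum_{i\le i_0}s_ie_i^2+ne^2.\tag{2.11}$$

Put $L_\alpha=\int\mathbf 1_w\,\alpha(dw)$, and measure the spread of $\alpha$ by
$$\Pi=\iint\operatorname{dist}(w\wedge w',w)\,\alpha(dw)\alpha(dw')=\sum_{y\ne\emptyset}(1+s_{|y|})L_\alpha(y)\big(1-L_\alpha(y)\big).$$
By convexity,
$$\psi(L^\flat)\le\int\psi\big(\mathbf 1_w+\tfrac{c_1}2(L_\alpha-\mathbf 1_w)-\zeta_w\big)\,\alpha(dw).$$
We expand around $\mathbf 1_w$ using (2.4) and the three bounds
$$\nabla\psi(\mathbf 1_w)\cdot(\mathbf 1_{w'}-\mathbf 1_w)\le R(w)-c_1\operatorname{dist}(w\wedge w',w),$$
$$\int\|L_\alpha-\mathbf 1_w\|^2\alpha(dw)\le\Pi,\qquad\|\zeta_w\|^2\le\sum_{i\le i_0}s_ie_i^2+2ne^2 .$$
The result is
$$\psi(L^\flat)\le\int\Big[\psi(\mathbf 1_w)+\tfrac12R(w)-\sum_{i\le i_0}\chi_i\sum_{j=i}^{i_0^*}s_jm_j(w)\Big]\alpha(dw)-3c_2\Pi+\sum_{i\le i_0}s_ie_i^2+2ne^2.\tag{2.12}$$

The spread satisfies three lower bounds.

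(i) $\Pi\ge\frac K2\int_{t\notin\mathcal E}(\kappa_t^*-\kappa_t)\,dt$. Indeed, if $\kappa^*_t>\kappa_t$, the prefix of $w_t$ of length $\kappa_t+1$ is not heavy. Its extensions then have $\alpha$-mass at most $\delta/(1-e)\le1/2$, and (2.1) applies.

(ii) $\Pi\ge e\int\operatorname{dist}(w^\circ,w)\,\alpha(dw)$, because the words of length $i_0^*$ have $\alpha$-mass at least $e$.

(iii) $\Pi+ne^2\ge\varepsilon^2n/4$ if $n>n_0$. This is clear if $e\ge\varepsilon/2$. Otherwise $L_\alpha\le L+e\le1-\varepsilon/2$ on all levels in $(|\bar v|,k]$. A longest word with $L>\varepsilon$ extends $\rho$, and $|w_t|=k$ while $\omega(t)$ begins with it. Hence $L_\alpha$ has mass at least $\varepsilon$ on each of these levels, and $\Pi\ge\frac12\varepsilon^2(n-1)$.

We use each bound on one copy of $c_2\Pi$ in (2.12), taking $K\ge2M/c_2$. We also write $\frac12R\le R-c_2eR$. By (2.1), every $w^\circ$ satisfies
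$$\psi(\mathbf 1_{w^\circ})+R(w^\circ)\le\psi_0+C_Mn/K .$$
Together with (2.11) and $e=\sum_i\chi_i$, this gives (2.10) with $g_i$ replaced by
$$\int\Big[\sum_{j=i}^{i_0^*}s_jm_j(w)+c_2\operatorname{dist}(w^\circ,w)+c_2R(w)\Big]\alpha(dw)-\frac{C_Mn}K.\tag{2.13}$$

The integrand is at least $c_2(\bar\Delta_i(w)+R(w))\ge c_1c_2\ell_i(w)$, and the extensions of $v$ have $\alpha$-mass at least $1/2$. By (2.9), the expression (2.13) is therefore at least $c_3q_i$ for large $K$. By (2.5), it is also at least $\bar\Delta_i(\rho)-2\sqrt{nq_i}$. This proves (2.10).

**Step 3: Integrating over the window.** Fix $n,\rho,k$ and paths of the first $i_0$ spins with $e\le\varepsilon$. Then $\Psi$ depends only on the spins in $(i_0,k]$. We claim that
$$\int e^{\Psi}\prod_{i_0<j\le k}\mu_j(d\omega_j)\le e^{\delta n}\mathfrak z,\qquad\mathfrak z:=\mathfrak m\,e^{-h(\rho)}/P_k.\tag{2.14}$$

Call a jump of spin $j\in(i_0,k]$ *special* if $\tilde\omega|_j$ is heavy just before or just after it. Between special jumps, $\kappa_t$ is constant and the spins in $(i_0,\kappa_t]$ do not move.

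Fix the times and spins of the $r$ special jumps, and the successive values of $\kappa_t$. The integral over such paths is bounded by the trace of a time-ordered product of matrices with non-negative entries. A special jump contributes $b_j\sigma_j^x$. A time interval of length $t$ contributes $e^{tH^\circ}$ if it lies in $\mathcal E$, and $e^{tH^\kappa}$ if it lies outside. Here, with all sums restricted to $(i_0,k]$,
$$H^\circ=\psi_0+\sum_j(h_j\sigma_j^z+b_j\sigma_j^x),$$
$$H^\kappa=\psi(\mathbf 1_w)+R(w)-M(\kappa^*-\kappa)+\sum_jh_j\sigma^z_j+\sum_{j>\kappa}b_j\sigma_j^x,$$
and $w$ is the prefix of $\rho\sigma$ of length $\kappa^*$.

We have $\operatorname{Tr}e^{H^\circ}=\mathfrak z$. Bounding the transversal field on $(\kappa,\kappa^*]$ by its norm gives $\operatorname{Tr}e^{H^\kappa}\le\mathfrak z$. By Hölder's inequality for Schatten norms, the trace of the product is at most $M^r\mathfrak z$.

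The heavy words form a tree with at most $1/\delta$ leaves. At a special jump from $\kappa$ to $\kappa'$, either $j=\min\{\kappa,\kappa'\}+1$, or the tree branches at level $j-1$. We first sum over the set of branching levels, which has fewer than $1/\delta$ elements. The paths with $r\le r_0:=n/\sqrt{\ln n}$ then contribute at most
$$\mathfrak z\,(2n+1)^{1+1/\delta}\sum_{r\le r_0}\frac{(2M(2n+1)/\delta)^r}{r!}=\mathfrak z\,e^{o(n)} .$$

For $r>r_0$ we use $e^\Psi\le\mathfrak z\,e^{Cn}$. We fix the heavy tree in the window, for which there are at most $e^{Cn/\delta}$ choices. The path measure is at most $e^{Cn}$ times the law of the stationary walk in which each spin flips at rate $M$.

A flip of spin $j$ produces a prefix of length $j$ in the tree only if $j$ is the first disagreement with some leaf. Such flips therefore occur at rate at most $M/\delta$. By reversibility, the number of flips whose old prefix lies in the tree has the same distribution. The contribution of $r>r_0$ is thus at most
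$$2\,\mathfrak z\,e^{Cn/\delta}\,\mathbb P\big(\mathrm{Poisson}(M/\delta)\ge r_0/2\big)\le\mathfrak z$$
for large $n$. This proves (2.14) for $n\ge n_0$.

**Step 4: Summation.** For fixed $n,\rho,k$ we integrate the exponential of (2.10). We apply Lemma 2.2 with $k'=\min\{k+1,N\}$ to the spins after $k$, then (2.14), and then Lemma 2.1. The result is at most
$$C\exp\big(2\delta n-4\delta n\mathbb 1_{n>n_0}\big)\;\mathfrak m\;\exp\Big(D_k^++\sum_{i\le i_0}b_i^2/g_i\Big).$$

Let $w\in\mathcal W$. For large $K$ and $n_0$ we have $\theta_i(w)\le c_3q_i\le g_i$. By (2.5), $\bar\Delta_i(w)\le g_i+6\sqrt{nq_i}$. Since $\sum_i\sqrt n\,q_i^{-3/2}\le C$, the last exponent is at most $\bar D(w)+C\ln n$ by (2.7).

For given $n$, a word belongs to $\mathcal W$ for at most $(2n+1)^2$ pairs $(\rho,k)$. Therefore
$$\mathbb E[Z_N/\hat Z]\le Ce^{4\delta n_0}\sum_{n\ge n_0}n^Ce^{-2\delta n}\sum_{w\text{ admissible}}\pi(w)e^{\bar D(w)+R(w)},\tag{2.15}$$
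which is bounded by Lemma 2.3. ∎

### 2.4 The lower bound

We need a standard coupling. Suppose the law of $Y$ has density $e^V$ with respect to the Gaussian law, where $\nabla V$ is Lipschitz with values in a compact convex set $\mathcal C$. This law is stationary for
$$dY_t=(-Y_t+s\nabla V(Y_t))\,dt+\sqrt{2s}\,dB_t .$$
Variation of constants gives a representation
$$Y=Y^0+s\xi,\qquad Y^0\text{ with the original Gaussian law},\qquad\xi\in\mathcal C.\tag{2.16}$$

Let $\mathbb E_u$ refer to the law with density proportional to $W(u)/Z_N^*$. Taking $\mathcal C=\mathcal F-\mathcal F$ gives
$$\mathbb E_u|\Delta_i(u)|\le2\ell_i(u)\le2K\theta_i(u).\tag{2.17}$$

**Proposition 2.5.** $\mathbb E\ln(Z_N/Z_N^*)\ge-C$.

*Proof.* Let $u$ be admissible with $|u|=k$. Take $\varepsilon$ from Lemma 2.2 with $\eta=1$, and let $k'=\min\{N,k+n_1\}$. Call a spin *balanced* if it spends a time in $[\frac13,\frac23]$ at $+1$.

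Let $\mathcal A$ be the event that spin $k+1$ is balanced (if $k<N$) and that the spins in $(k,k']$ take no joint value for longer than $\varepsilon$ (if $k'<N$). By (A.1), these spins agree at two uniformly random times with probability $O(1/n_1)$ when $k'<N$. Hence $\mathbf P(\mathcal A)\ge c$ for a large constant $n_1$.

Let $Z(u)$ be the contribution of the paths in $\mathcal A$ for which each spin $i\le k$ differs from $u_i$ for a time less than $1/3$. These sets of paths are disjoint for different $u$. By Jensen's inequality with the weights $W(u)/Z_N^*$, it suffices to prove
$$\mathbb E_u\ln\big(Z(u)/W(u)\big)\ge-C .$$

**Step 1: The classical spins.** Put $t_i=1/\max\{\Delta_i,\theta_i\}$. We use the following trial law $\nu$. Independently for each $i\le k$, the spin either stays constant, with weight $1$, or is flipped on one arc $I_i$, with density $b_i^2e^{-|I_i|/t_i}\mathbb 1_{|I_i|<1/3}$ in the endpoints.

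The normalisations satisfy $\ln\mathcal N_i\ge b_i^2t_i-Ct_i^2$. Moreover,
$$\nu(|I_i|)\le b_i^2t_i^2,\qquad\nu(|I_i|^{1/2})\le Ct_i^{3/2},$$
and by rotation invariance,
$$\nu(\chi_i)\ge\nu(|I_i|)\Big(1-\sum_{l<i}\nu(|I_l|)\Big)\ge b_i^2t_i^2-C\theta_i^{-3}.$$

Write $Z_{\mathcal A}(Y)=\mathbf E[e^{Y\cdot L^>};\mathcal A]$. Jensen's inequality gives
$$\ln\frac{Z(u)}{P_ke^{Y(u)+h(u)}}\ge\sum_{i\le k}\Big[\ln\mathcal N_i+(t_i^{-1}-2M)\nu(|I_i|)-\Delta_i\nu(\chi_i)\Big]+{\sum_w}'\,Y_w\,\nu(L(w))+\nu(\ln Z_{\mathcal A}).$$
The primed sum runs over the words of length at most $k$ which are not prefixes of $u$.

We have $|I_i|\ge\chi_i$, $t_i^{-1}\ge\Delta_i$ and $f_{\theta_i}(\Delta_i)=2t_i-t_i^2\Delta_i$. So the first sum is at least
$$D^-(u)-C\sum_i\theta_i^{-3}(\theta_i+|\Delta_i|).$$

In the primed sum, $\nu(L(w))\le M^2\theta_{|w|}^{-2}$, and this factor does not depend on $Y_w$. Gaussian integration by parts and $\nabla\ln Z^*_N\in\mathcal F$ bound its $\mathbb E_u$-mean from below by $-M^2\sum_js_j\theta_j^{-2}$.

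With (2.17) and Lemma 2.2(a) we obtain
$$\mathbb E_u\ln\frac{Z(u)}{W(u)}\ge\mathbb E_u\,\nu\big(\ln Z_{\mathcal A}-\mathbf ES\big)-C\tau_k-C\sum_{i\le k}(1+s_i)\theta_i^{-3/2}.\tag{2.18}$$
The last sum is bounded, since $1+s_i=K(\theta_i-\theta_{i+1})$.

**Step 2: The paramagnetic spins.** We adapt Talagrand's argument for lower tails of partition functions [15]; see also [4]. Fix the variables $Y_w$ with $|w|\le k$ and the paths of the first $k$ spins. The other variables have density proportional to $1/Z_N^*$. By (2.16) they are of the form $Y^0-s\Xi$ with $\Xi\in\mathcal F$.

Put $\bar L=\nabla\ln Z_{\mathcal A}$ and $o_j=\sum_{|w|=j}\bar L(w)^2$. Under the Gaussian law,
$$\mathbb EZ_{\mathcal A}=\mathbf E[e^S;\mathcal A]\ge ce^{\mathbf ES},\qquad\mathbb EZ_{\mathcal A}^2\le Ce^{2\mathbf ES},\qquad\mathbb E[Z^2_{\mathcal A}o_j]\le Ce^{2\mathbf ES-c(j-k)} .$$
The first bound follows from Jensen's inequality and Lemma 2.2(a). For the other two, apply Hölder's inequality and Lemma 2.2(b) to $e^{S+S'+\langle L^>,L'^>\rangle}$. The additional factor in the last one is $\sum_{|w|=j}L(w)L'(w)\le1$, whose mean is at most $e^{-c(j-k)}$.

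By the Paley–Zygmund and Markov inequalities, there is a set $\mathcal G$ of Gaussian measure at least $c$ on which
$$Z_{\mathcal A}\ge\tfrac12\mathbb EZ_{\mathcal A},\qquad o_j\le Ce^{-c(j-k)}\quad\text{for all }j>k .$$
Let $\mathsf d$ be the Euclidean distance from $Y^0$ to $\mathcal G$ in standard Gaussian coordinates. Gaussian concentration gives $\mathbb E\mathsf d\le C$. The tangent plane of the convex function $\ln Z_{\mathcal A}$ at a nearest point of $\mathcal G$ yields
$$\ln Z_{\mathcal A}(Y^0-s\Xi)\ge\ln\big(\tfrac12\mathbb EZ_{\mathcal A}\big)-C\mathsf d\sqrt{\Sigma}-C\Sigma,\qquad\Sigma=\sum_{j>k}s_je^{-c(j-k)/2}.\tag{2.19}$$
By (2.2), $\Sigma\le C$. Inserting (2.19) in (2.18) proves the proposition. ∎

### 2.5 Finishing the proof

*Proof of Theorem 1.2.* Proposition 2.4 and (2.3) bound the mean of the positive part of $\ln(Z_N/Z_N^*)$. Proposition 2.5 then bounds the mean of the negative part. ∎

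*Proof of Corollary 1.3.* Put $D(u)=D^-(u)+D^+_{|u|}\ge0$. By Jensen's inequality,
$$0\le\ln Z_N^*-\ln\sum_{k\text{ admissible}}Z_{N,k}\le\sum_u\frac{W(u)}{Z_N^*}\,D(u).$$
By (2.2) and (2.17), $\mathbb E_uD(u)\le C\ln N$. ∎

## 3 Proofs of Theorems 1.4 and 1.5

We fix a typical realisation of the fields. By Hoeffding's inequality, for each $\eta>0$ the empirical field averages used below converge uniformly over intervals in $[1,N]$ of length at least $N^\eta$. Both theorems belong to Case I. Let $G_k$ be the classical Gibbs measure on words of length $k$.

**Lemma 3.1.** Consider either of the following situations.

- $A$ is a step function, $k=k_l$, and $\hat m_j=\beta_{i,l}/\beta$ for $k_{i-1}<j\le k_i$.
- $A$ is as in Theorem 1.5, $k/N\to z$, and $\hat m_j=m(j/N)$.

Then for every $\eta>0$ and every interval $I\subset[1,k]$, the event
$$\Big|\sum_{j\in I}\big(Y_{u|_j}-\hat m_js_j\big)\Big|>\eta N$$
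has exponentially small probability under $\mathbb EG_k$.

*Proof.* The $\hat m_j\in(0,1]$ are non-decreasing. Taking fractional moments level by level gives the standard bound (cf. [7])
$$\mathbb E\ln(Z_{N,k}/P_k)\le\sum_{j\le k}\Big[\tfrac12\hat m_js_j+\hat m_j^{-1}\ln2\cosh(\hat m_jh_j)\Big],$$
valid for any variances. For the given variances it is an equality up to $o(N)$, by (1.1) with $\mathfrak b=0$ applied to the first $k$ spins.

Multiplying the variables on the levels in $I$ by $1+t$ therefore changes the left side by at most $(t+t^2/2)\sum_{I}\hat m_js_j+o(N)$. Gaussian concentration and Chernoff's bound, with small $t$ of either sign, give the claim. ∎

### 3.1 Proof of Theorem 1.4

Put $\delta_0=\frac12\min_l(x_l-x_{l-1})$ and, for $l<J$, $k_l'=k_l+\lfloor\delta_0N\rfloor$. For large $K$ all $k_l$ and $k_l'$ are admissible. For these cuts Lemma 2.2 holds with $B=0$ and $\tau_k=O(1/N)$.

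Let $Z^\circ$ be the part of $Z_N^*$ with $|u|\in\{k_0,\dots,k_J\}$. Comparing each word with its longest prefix of such a length gives $Z_N^*\le N^CZ^\circ$, because $f_\theta$ decreases in $\theta$ and $f_\theta(0)=2/\theta$. Fix $\eta\in(0,1)$ and take $\varepsilon$ small accordingly.

**Step 1: Upper bound.** For $|u|=k_l$ let $\Omega_u$ be the set of paths with $L(u)\ge1-\varepsilon$ and, if $l<J$, with $L\le\varepsilon$ on level $k_l'$.

The paths outside $\bigcup_u\Omega_u$ contribute at most $Ce^{-cN}$ to (2.15). This is clear for those with $n>\delta_1N$, where $\delta_1$ is a small constant. If $n\le\delta_1N$, the window contains no jump of $A$, so $k_l\le i_0\le k<k_{l+1}$ for some $l$ (with $k_{J+1}=\infty$). The path then lies in some $\Omega_u$ unless $l<J$ and $k\ge k_l'$. In that case $R(w)\ge c_1(|w|-k_l)\ge cN$ on $\mathcal W$, and we use the spare factor $e^{R}$ in Lemma 2.3. These paths are thus negligible in $\mathbb E[Z_N/Z^\circ]$.

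Now define $\psi,\pi,\bar\Delta$ with $Z^\circ$ in place of $\hat Z$. On $\Omega_u$, taking $\rho=u$, (2.4) gives
$$\psi(L)\le\psi(\mathbf 1_u)-\sum_i\bar\Delta_i(u)\chi_i+\sum_is_ie_i^2+S .$$
Suppose $l=0$ or $\bar\Delta_{k_l}(u)\ge\gamma(k_l-k_{l-1})$. Then $\bar\Delta_i\ge\theta_i$ for all $i$ if $K$ is large. Lemma 2.2, and Lemma 2.1 with $n=N$, bound the integral over $\Omega_u$ by $\pi(u)e^{\bar D(u)+\eta+o(1)}$.

By (2.8), the remaining $u$ have total $\pi$-mass at most $Ce^{-cN}$, with $c$ independent of $\varepsilon$. For them we raise all gaps by $N$, at the cost of a factor $e^{\varepsilon N}$, and use the same lemmas. In view of (2.6), and since $\eta$ is arbitrary,
$$\limsup_{N\to\infty}\mathbb E[Z_N/Z^\circ]\le1 .$$

**Step 2: Lower bound.** We repeat the proof of Proposition 2.5 with $Z^\circ$. For $l<J$ we take $k'=k_l'$, and require in $\mathcal A$ that *some* spin in $(k_l,k'_l]$ is balanced, instead of spin $k_l+1$. For $l=J$ we impose no condition. The sets of paths remain disjoint.

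Now $\mathbf P(\mathcal A^c)\le Ce^{-cN}$. Indeed, a set of times of measure above $\varepsilon$ contains a measure $\varepsilon^2/2$ of pairs at distance at least $\varepsilon/4$, and (A.1) applies to these pairs. Since $S\le CN$, we get $\mathbb EZ_{\mathcal A}\ge e^{\mathbf ES-o(1)}$.

In the definition of $\mathcal G$ we may replace $\frac12$ by $1-\eta$. In (2.19), $\Sigma$ is exponentially small. The errors in (2.18) are $O(N^{-1/2})$, because $\theta_i\ge cN$. Hence $\liminf\mathbb E\ln(Z_N/Z^\circ)\ge0$.

For $X=Z_N/Z^\circ$ the two steps give $\mathbb E[X-1-\ln X]\to0$. Thus $X\to1$ in probability.

**Step 3: The constants.** By the law of large numbers, $D^+_{k_l}$ converges to the second sum in $d_l$. With probability tending to one, $\max_w|Y_w|\le CN$, and then $D^-$ is uniformly bounded on level $k_l$. By Lemma 3.1, under $\mathbb EG_{k_l}$,
$$\Delta_p(u)/N\to\beta\sum_{i=j}^l\beta_{i,l}a_i\qquad\text{for }k_{j-1}<p\le k_j .$$
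For large $K$ these limits exceed $\theta_p/N$. So $D^-$ converges in probability to the first sum in $d_l$. ∎

### 3.2 Proof of Theorem 1.5

For large $K$ all cuts are admissible. Call an event *negligible* if its probability decays faster than any power of $N$. Write $m=m(z)$.

**Step 1: Reduction to a fixed cut.** Let $G$ be the probability measure on all words with weights proportional to $e^{Y(u)+h(u)}P_{|u|}$. Then $Z_N^*/\sum_kZ_{N,k}=G(e^D)$. For $K\ge2M^2$,
$$2D(u)\le C\ln N+\max_{0\le i\le|u|}Y(u|_i)-Y(u).$$
Summing over the extensions of each prefix gives $G(e^{2D})\le N^C$.

By Theorem 1.2 and the Cauchy–Schwarz inequality, it suffices to show that any fixed deviation of $D/\ln N$ from $d(z)$ is negligible under $\mathbb EG$. Since $z$ is the unique maximiser, Gaussian concentration makes any fixed deviation of $|u|/N$ from $z$ exponentially unlikely. By a union bound over $k$, we may thus work with $\mathbb EG_k$ along an arbitrary sequence $k/N\to z$. For such a sequence,
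$$D^+_k/\ln N\to\beta^2A'(z)/\lambda .$$

Define $\psi$ with $Z_{N,k}$ in place of $\hat Z$. Then $\pi=\mathbb EG_k$. Let $\mathbb E_u$ be the expectation given the sampled word $u$, so that
$$m_j(u)=\mathbb E_u\,G_k\big(\{w:w|_j\ne u|_j\}\big).$$
By (2.4), $Y\cdot\xi$ is sub-Gaussian under $\mathbb E_u$ with variance parameter $\|\xi\|^2$. Outside a negligible event, $|\Delta_i-\bar\Delta_i|\le(\ln N)^{2/3}\ell_i^{1/2}$ for all $i$. Since $|f_\theta'|\le\theta^{-2}$, this implies
$$D^-(u)=\sum_ib_i^2f_{\theta_i}\big(\bar\Delta_i(u)\big)+o(\ln N).\tag{3.1}$$

Fix a small $\eta>0$, then a small $\delta>0$, and put $j_0=k-\lceil\delta N\rceil$. We claim that, outside a negligible set of words,
$$|m_j(u)-m|\le C\eta\qquad\text{for }j_0\le j\le k-N^\eta.\tag{3.2}$$
Given this, $\bar\Delta_i=(m+O(\eta))\beta^2A'(z)(k-i)\ge\theta_i$ for $N^{2\eta}\le k-i\le\delta N$. The other indices contribute $O(\eta\ln N)$ to (3.1). This yields the first term of $d(z)$, and hence the theorem.

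**Step 2: The lower bound in (3.2).** Apply Lemma 3.1 to the intervals of length $\lceil\delta N\rceil$ on either side of $j_0$. By sub-Gaussianity, its conclusion also holds for the conditional means given $u$. Since $m_j(u)$ is monotone in $j$ and $m(\cdot)$ is continuous, $|m_{j_0}(u)-m|\le\eta$ outside a set of exponentially small $\pi$-measure. This gives the lower bound. If $m=1$, it proves (3.2). From now on let $m<1$.

**Step 3: The magnetisation near the cut.** Let $u^\pm$ differ only in spin $l$, with $h_lu^+_l\ge0$. Exchanging the two subtrees below $u^+|_{l-1}$ preserves the law of $Y$. It follows that $\pi(u^-)$ is at most the value of $\mathbb EG_k(u^+)$ after $Y_{u^+|_l}$ has been shifted by $-2|h_l|$.

By [14], this expectation is log-concave in the shift. Its logarithmic derivative at zero is $m_l(u^+)$. Hence
$$\pi(u^-)\le e^{-2|h_l|m_l(u^+)}\pi(u^+).$$
By Step 2, for $l>j_0$ the conditional mean of $h_lu_l$ given the other spins is thus at least $h_l\tanh((m-\eta)h_l)$, except on an exponentially small set. By Markov's inequality, the same holds up to $o(1)$ given only the earlier spins. Azuma's inequality now shows that, outside a negligible set,
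$$H_j(u):=\sum_{j<l\le k}h_lu_l\ge(k-j)\big(\beta\,\mathbb E[\mathfrak h\tanh m\beta\mathfrak h]-C\eta\big)\qquad(j_0\le j\le k-N^\eta).\tag{3.3}$$

**Step 4: The upper bound in (3.2).** Let $j_0<j\le k-N^\eta$. The increment $m_j(u)-m_{j-1}(u)$ is the $\mathbb E_u$-mean of the Gibbs weight of the words which first differ from $u$ at spin $j$. This weight is at most
$$e^{2M-\Delta_j(u)-H_j(u)}Z',\qquad Z'=\sum_we^{\Delta_j(w)+H_j(w)},$$
where the sum runs over those words.

The density of $\mathbb E_u$ decreases in all variables off the branch of $u$, whereas $Z'$ increases in them. Harris' inequality and subadditivity of $x^m$ give
$$\mathbb E_u[Z'^m]\le\mathbb E[Z'^m]\le Ce^{m(k-j)(\varphi(z)+\eta)} .$$
Together with the concentration of $\Delta_j$, this shows that $m_j(u)-m_{j-1}(u)\ge N^{-2}$ is possible only if
$$\bar\Delta_j(u)+H_j(u)\le(k-j)\big(\varphi(z)+4\eta\big).$$
By (1.2), $\varphi(z)=m\beta^2A'(z)+\beta\,\mathbb E[\mathfrak h\tanh m\beta\mathfrak h]$. For such $j$, (3.3) and monotonicity therefore give
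$$m_j(u)\le\bar\Delta_j(u)/s(j-1,k)\le m+C\eta .$$
All other increments add up to at most $1/N$. This proves (3.2). ∎

## A Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* We integrate over the spins from the last to the first. We show by induction that, when spin $j$ is reached, the part of the integrand which depends on it is at most
$$\mathbb 1_{e_j\le\varepsilon_0}\exp\big(-g_j\chi_j+G_je_j+Q_je_j^2\big),$$
where
$$G_j=C'\sum_{l>j}q_l^{-1}\le C\ln q_j,\qquad Q_j=4n+2s(j-1,|\rho|)+C_M(|\rho|-j)\le Cq_j .$$

Drop the index $j$, and write $y=e_{j-1}$. The spin is flipped on a union $I$ of $r$ disjoint arcs. Relative to the constant path, which has weight $e^{h_j\rho_j}$, its density is at most $b^{2r}e^{2M|I|}$. Moreover $|I|\le y+x$, where $x=\chi_j=|I\setminus\mathcal E_{j-1}|$.

After extracting $e^{Gy+Qy^2}$, the integrand for $r\ge1$ is at most $b^{2r}e^{2My}F(x)$ with
$$F(x)=\mathbb 1_{x\le\varepsilon_0}\,e^{-gx+(G+2M+2Qy+Qx)x}.$$
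For small $\varepsilon_0$ and large $n$ we have $F(x)\le e^{-gx/2}$. Using $e^a\le1+ae^a$, we obtain
$$\int_0^\infty F\le\frac1g+\frac{C(G+1)}{q^2}+\frac{Cy}q .$$

For a single arc $[t,t']$ we distinguish which of its endpoints lie in $\mathcal E_{j-1}$. This gives
$$\iint F\big(|[t,t']\setminus\mathcal E_{j-1}|\big)\,dt\,dt'\le(1+y)\int_0^\infty F+y^2 .$$
The same estimate for $e^{-gx/2}$ bounds the terms with $r\ge2$ by
$$e^{2M}\sum_{r\ge2}\frac{\big(M^2(4/g+y^2)\big)^r}{r!}\le\frac C{q^2}+C_My^2 .$$
Altogether, the integral over the spin contributes at most the further factor
$$\exp\Big(h_j\rho_j+\frac{b^2}g+\frac{C\ln q}{q^2}+\frac{C'y}q+C_My^2\Big).$$
Here $C_M$ depends only on $M$, and $C'$ only on $c$ and $M$. This completes the induction. Finally, $\sum_jq_j^{-2}\ln q_j\le C\ln n/n$. ∎

*Proof of Lemma 2.2.* Spin $j$ differs at two times at distance $x\le1/2$ with probability
$$\phi_j(x)=\frac{b_j^2\sinh(r_jx)\sinh(r_j(1-x))}{r_j^2\cosh r_j}=\lambda_jx+O(x^2),\qquad cx\le\phi_j(x)\le\tfrac12.\tag{A.1}$$
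We have
$$S=\int_0^{1/2}dx\int_0^1dt\,F(t,t+x),\qquad F(t,t')=\sum_{j>k}s_j\,\mathbb 1\{\omega(t)|_j=\omega(t')|_j\}.$$

*1. The mean.* If the first $k$ spins agree at $t$ and $t+x$, then by (2.2),
$$\mathbf EF(t,t+x)=g(x):=\sum_{j>k}s_j\prod_{k<l\le j}(1-\phi_l(x))\le C/x .$$
The product differs from $e^{-(\lambda_{k+1}+\dots+\lambda_j)x}$ by at most $C(j-k)x^2e^{-c(j-k)x}$. Hence $\int_0^{1/2}g=D_k^++O(\tau_k)$. An arc $I_i$ separates $t$ from $t+x$ on a set of $t$ of measure at most $2\sqrt{x|I_i|}$. This proves both bounds on $\mathbf ES$.

Now split $S=S_1+S_2$ according to $x\le x_0$ and $x>x_0$, with $x_0$ small.

*2. Short distances.* Fix $t$ and $x$, and consider the $\lfloor1/x\rfloor$ consecutive arcs of length $x$ starting at $t$. Let $n_j$ count those at whose endpoints the first $j$ spins agree.

Given the earlier spins, $V=n_{j-1}-n_j$ has mean $\phi_jn_{j-1}$. It is bounded by the number of jumps of spin $j$ in a set of measure $xn_{j-1}\le1$. These jumps have a bounded density with respect to a Poisson process of rate $b_j$, so $\mathbf EV^2\le C_1\mathbf EV$. By the Cauchy–Schwarz inequality, for $y\ge0$,
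$$1-\mathbf Ee^{-yV}\ge\mathbf E\frac{yV}{1+yV}\ge\frac{y\,\phi_jn_{j-1}}{1+C_1y}.$$
Backward induction gives $\mathbf E\exp(\tau\sum_{j>k}s_jn_j)\le e^{\xi_kn_k}$ for $\tau\ge0$, where
$$\xi_N=0,\qquad y_j=\xi_j+\tau s_j,\qquad\xi_{j-1}=y_j-\frac{\phi_jy_j}{1+C_1y_j}.$$

Suppose that $y_*:=2\tau K/(cx)\le1/C_1$, with $c$ from (A.1). Then
$$\xi_j+\tau s(k,j)\le\tau K(j-k)+y_*\qquad\text{for all }j\ge k .$$
For $j=N$ this is admissibility. If $y_j\ge y_*$, the step from $j$ to $j-1$ lowers the left side by at least $\tau K$. Otherwise $\xi_{j-1}\le y_*$, and admissibility applies again.

Thus $y_j\le C\tau(j-k+1/x)$. Iterating $\xi_{j-1}\le(1-\phi_j)y_j+C_1\phi_jy_j^2$ yields $\xi_k\le\tau g(x)+C(\tau/x)^2$. Therefore
$$\ln\mathbf E\,e^{\tau\sum_js_jn_j}\le\tau\,\mathbf E\sum_js_jn_j+C\tau^2/x^3.\tag{A.2}$$

Let $t$ be uniform, and let $x$ have the probability density $\varrho(x)=1/(2\sqrt{xx_0})$ on $[0,x_0]$. Then $2pS_1$ is the average of $\tau\sum_js_jn_j$ with $\tau=2p/(\varrho(x)\lfloor1/x\rfloor)$. Here $\tau/x\le Cx_0$ and $\tau^2/x^3\le Cx_0$. For small $x_0$, Hölder's inequality and (A.2) give
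$$\ln\mathbf Ee^{2pS_1}\le2p\,\mathbf ES_1+Cx_0.\tag{A.3}$$
Since $\mathbf ES_2\le C\ln(1/x_0)$, this also proves $\mathbf E|S-\mathbf ES|\le C$.

*3. Long distances.* On $\mathcal A$, the set $\Gamma$ of pairs of times at which the first $k'$ spins agree has measure at most $\varepsilon$, unless $k'=N$. We have $F\le B+KT\,\mathbb 1_\Gamma$, where $T$ counts the spins after $k'$ before the next disagreement. (If $k'=N$, then $T=0$.)

For $x>x_0$ we have $\mathbf P(T\ge l)\le(1-cx_0)^l$. Jensen's inequality on $\Gamma$ gives
$$\mathbf E[e^{2pS_2};\mathcal A]\le e^{pB}\sup_{x>x_0}\mathbf E\,e^{pK\varepsilon T},$$
and the supremum tends to one as $\varepsilon\downarrow0$. Choosing first $x_0$ and then $\varepsilon$, the first bound in (b) follows from (A.3) and the Cauchy–Schwarz inequality.

For the second bound, apply the last argument to all pairs $\omega(t),\omega'(t')$. Each spin after $k$ then disagrees with probability at least $c$, and $|\Gamma|=\sum_{|w|=k'}L(w)L'(w)\le\varepsilon$. ∎
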